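\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false, pdfborder={0 0 0}]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}

\begin{document}
\title{A short proof of the half graph theorem\\ for even paths with equal-degree endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Chen and Ma, Chen, Liu, and Zeng showed that if $\ell\ge 2$ is fixed and $n$ is large, then every graph with $2n$ vertices and at least $(n^2+n)/2$ edges, other than the half graph $H_n$, has a path of length $2\ell$ whose endpoints have the same degree. We give a short and self-contained proof of this theorem, including the uniqueness of $H_n$. The proof works for all $n\ge C\ell$, where $C$ is an absolute constant, and this range is best possible apart from the value of $C$.
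\end{abstract}

\section{Introduction}

In a graph with more than one vertex, some degree must be repeated. One may hope that in a dense graph two vertices of the same degree can also be found in a prescribed position. The following question of this kind is due to Erd\H{o}s and Hajnal.

\begin{prob}[Erd\H{o}s and Hajnal \cite{Erd}]
Must a graph with $2n+1$ vertices and $n^2+n+1$ edges have a path of length three whose endpoints have the same degree?
\end{prob}

Chen and Ma \cite{CM} gave a positive answer for $n\ge 600$, and Liu and Zeng \cite{LZ1} extended it to all $n\ge 2$. Chen and Ma also introduced the function $p_\ell(n)$, the largest number of edges in a graph of order $n$ in which no path of length $\ell$ has endpoints of the same degree. They conjectured that $p_\ell(2n+1)=n^2+n$ whenever $\ell\ge3$ is odd and $n$ is large. This was proved by Liu and Zeng \cite{LZ2} for $\ell=5$ and by Zhao, Wang, and Lu \cite{ZWL} for $\ell\ge 7$. Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron, and Taraz \cite{AABPT} found a short proof of the bound $p_\ell(n)\le(1/4+o(1))n^2$ for $\ell\ge 6$, and asked whether the correct constant for even $\ell$ is $1/8$. The exact form of the even case had been raised earlier.

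\begin{prob}[Chen and Ma \cite{CM}]\label{prob:even}
What is $p_{2\ell}(2n)$ when $n$ is large in terms of $\ell$?
\end{prob}

The \emph{half graph} $H_n$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$, and its edges are the pairs $a_ib_j$ with $i+j>n$. It has $(n^2+n)/2$ edges, and $d(a_i)=d(b_i)=i$. Two vertices of the same degree thus lie on opposite sides, so every path between them has odd length. Chen and Ma \cite{CM} showed that $p_2(2n)=(n^2+n)/2$. Chen, Liu, and Zeng \cite{CLZ} then settled Problem~\ref{prob:even}, and with it the question from \cite{AABPT}, by proving that $H_n$ is the only extremal graph when $\ell\ge2$ is fixed and $n$ is large. We give a new proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $\ell\ge2$ and $n\ge C\ell$. Let $G$ be a graph with $2n$ vertices and at least $(n^2+n)/2$ edges. Then $G$ has no path of length $2\ell$ with endpoints of the same degree if and only if $G\cong H_n$.
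\end{thm}

A linear lower bound on $n$ is necessary, since for $2\le n\le\ell$ the complete graph $K_{2n}$ has no path of length $2\ell$ at all.

The proof in \cite{CLZ} studies the largest repeated degree $\beta$. It shows in turn that $n-\beta$ is $O_\ell(\sqrt n)$, that it is $O_\ell(1)$, and that it is zero. Along the way it uses a decomposition of neighborhoods into cores, an optimization over degree sequences, and theorems of Erd\H{o}s--Gallai and Naor--Verstra\"ete on paths and even cycles. Our proof does not consider $\beta$ and quotes no earlier result. Its main step, Lemma~\ref{lem:exact}, is an exact count that applies whenever the vertices above some degree threshold form one or two suitable classes. We use it twice. The first application rules out a single class, and so gives two vertices of large degree with almost disjoint neighborhoods. One estimate of the degree sum then shows that the vertices of degree at least $3n/4$ form two classes, and the second application determines the degree sequence of $G$.

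Several ingredients come from earlier work. The greedy construction in Lemma~\ref{lem:linked} appears in \cite[Lemma~2.1]{AABPT} and \cite[Section~3.1]{CLZ}. Lengthening a path inside a subgraph of large minimum degree, as in Lemma~\ref{lem:rainbow}, is taken from \cite[Section~3.2]{CLZ}. The device of choosing one private neighbor for each vertex of large degree is used in \cite[Section~3.1]{CLZ} to show that few vertices have degree above $n+\ell$. What is new in Lemma~\ref{lem:exact} is that this count, carried out at an arbitrary threshold and for two classes together, is forced to hold with equality. The degree sum can then be bounded in the spirit of the argument of Chen and Ma \cite{CM} for paths of length two.

\medskip

\noindent\textbf{Notation}. We write $V$ for the vertex set of $G$, and $N(x)$ and $d(x)$ for the neighborhood and the degree of a vertex $x$. For $S\subseteq V$, put
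\[
N(S):=\bigcup_{x\in S}N(x)\qquad\text{and}\qquad \sigma(S):=\sum_{x\in S}d(x).
\]
The set $N(S)$ may meet $S$. We call $S$ \emph{rainbow} if no two of its vertices have the same degree in $G$. A path is \emph{forbidden} if it has length $2\ell$ and its endpoints have the same degree. All constants implied by $O(\cdot)$ are absolute.

\section{Preliminary lemmas}

We have seen that $H_n$ has no forbidden path, so only the converse needs proof. From now on, $\ell\ge2$, $n\ge C\ell$, and $G$ is a graph on $2n$ vertices with $\sigma(V)\ge n^2+n$ and no forbidden path. Put
\[
k:=5\ell+2\sqrt n\qquad\text{and}\qquad \eta:=\sqrt{kn}.
\]
Since $k/n\le 5/C+2/\sqrt C$, taking $C$ large ensures that $k\le\eta$ and that $\eta/n$ is smaller than any prescribed absolute constant.

Call a set $P\subseteq V$ \emph{linked} if $|P|\ge k$ and any two vertices of $P$ have at least $k$ common neighbors. The two lemmas of this section supply the rainbow sets that we need.

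\begin{lem}\label{lem:linked}
Let $P$ be a linked set, and let $p,p'\in P$ be distinct.
\begin{enumerate}[label=(\alph*)]
\item If $1\le j\le\ell$ and $F\subseteq V\setminus\{p,p'\}$ has at most four vertices, then some path of length $2j$ from $p$ to $p'$ avoids $F$.
\item The set $P$ is rainbow. Moreover, if $x\in N(p)\setminus P$ and $y\in N(p')\setminus P$ are distinct, then $d(x)\ne d(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose distinct vertices $p=p_0,p_1,\dots,p_j=p'$ in $P\setminus F$. For $i=1,\dots,j$ in turn, choose a common neighbor of $p_{i-1}$ and $p_i$ that is not in $F$ and has not been chosen before. This is possible because at most $2\ell+4<k$ vertices are excluded at each step, and (a) follows. For (b), apply (a) first with $j=\ell$ and $F=\emptyset$, and then with $j=\ell-1$ and $F=\{x,y\}$.
\end{proof}

\begin{lem}\label{lem:rainbow}
Suppose that two vertices $u$ and $v$, possibly equal, have a common neighbor $w$. Then there is a set $Z\subseteq V$ with $\sigma(Z)\le30\ell n$ such that $(N(u)\cup N(v))\setminus Z$ is rainbow.
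\end{lem}

\begin{proof}
Put $S:=(N(u)\cup N(v))\setminus\{u,v,w\}$. Let $Z_u$ consist of those vertices of $S\cap N(u)$ that have the same degree as another vertex of $S$, and define $Z_v$ in the same way. We take $Z:=Z_u\cup Z_v\cup\{u,v,w\}$. By symmetry, it is enough to show that $\sigma(Z_u)\le12\ell n$.

Suppose that $\sigma(Z_u)>12\ell n$. Form a bipartite graph between $Z_u$ and a disjoint copy of $V$ by joining each vertex of $Z_u$ to the copies of its neighbors. This graph has at most $4n$ vertices and more than $12\ell n$ edges, so repeatedly deleting vertices of degree at most $3\ell$ does not exhaust it. Hence there are nonempty sets $Z'\subseteq Z_u$ and $W\subseteq V$ such that every vertex of either set has more than $3\ell$ neighbors in the other.

Pick $x_0\in Z'$ and $y\in S\setminus\{x_0\}$ with $d(y)=d(x_0)$. Alternating between $Z'$ and $W$, greedily build a path $x_0x_1\cdots x_{2\ell-2}$ in $G$ that avoids $\{u,v,w,y\}$; at most $2\ell+2\le3\ell$ vertices are excluded at each step. The vertices with even index lie in $Z'\subseteq N(u)$. If $y\in N(u)$, then $x_0\cdots x_{2\ell-2}uy$ is a forbidden path. Otherwise $y\in N(v)$ and $u\ne v$, and $x_0\cdots x_{2\ell-4}uwvy$ is a forbidden path.
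\end{proof}

\section{Proof of main result}

\subsection{Vertices above a degree threshold}

\begin{lem}\label{lem:exact}
Let $\theta$ be a positive integer, and let $R:=\{x\in V:d(x)\ge\theta\}$. Suppose that $R=P\cup Q$, where $P$ is linked, $Q$ is linked or empty, and $N(P)\cap N(Q)=\emptyset$. Then the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item The set $Q$ is nonempty, $N(P)\cap R=Q$, and $N(Q)\cap R=P$.
\item The sets $N(P)$ and $N(Q)$ partition $V$, and each consists of one vertex of every degree $1,\dots,n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\theta\ge1$, the sets $P$ and $Q$ are disjoint. Call $x$ a \emph{private neighbor} of $p\in P$ if $x\notin R$ and $N(x)\cap P=\{p\}$. Let $M$ be obtained from $N(P)$ by removing all private neighbors, so that $N(P)\cap R\subseteq M$. Put $m:=|M|$, and let $t$ be the number of vertices of $P$ that have a private neighbor.

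Form a set $L_P$ by adding to $M\setminus R$ one private neighbor of each of these $t$ vertices. Every vertex of $M\setminus R$ has at least two neighbors in $P$, and the added vertices have different neighbors in $P$. So for any two vertices $x,y\in L_P$ there are distinct $p,p'\in P$ with $x\in N(p)$ and $y\in N(p')$. By Lemma~\ref{lem:linked}(b), $L_P$ is rainbow. Its degrees lie in $[1,\theta-1]$, and therefore
\begin{equation}\label{eq:low}
|L_P|=m-|N(P)\cap R|+t\le\theta-1.
\end{equation}

Each $p\in P$ has at least $d(p)-m$ private neighbors, and $P$ is rainbow. If $m<\theta$, then the numbers $d(p)-m$ are distinct positive integers, so there are more than $|P|^2/2>2n$ private neighbors in all, which is impossible. Thus $m\ge\theta$. The vertices of $P$ without a private neighbor have distinct degrees in $[\theta,m]$, and therefore
\begin{equation}\label{eq:high}
|P|-t\le m-\theta+1.
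\end{equation}

Adding \eqref{eq:low} and \eqref{eq:high} gives $|P|\le|N(P)\cap R|$. Likewise $|Q|\le|N(Q)\cap R|$, trivially so if $Q$ is empty. As $N(P)$ and $N(Q)$ are disjoint,
\[
|R|=|P|+|Q|\le|N(P)\cap R|+|N(Q)\cap R|\le|R|.
\]
Hence $|N(P)\cap R|=|P|$, and both \eqref{eq:low} and \eqref{eq:high} are equalities.

By equality in \eqref{eq:high}, some $p\in P$ has degree $m$ and no private neighbor. Then $N(p)=M\supseteq N(P)\cap R$. Since $p$ cannot have neighbors in both $P$ and $Q$, the set $N(P)\cap R$ is contained in one of them. It has $|P|$ elements and does not contain $p$, so it is contained in $Q$. Thus $Q$ is nonempty and $|P|\le|Q|$. Exchanging the roles of $P$ and $Q$, we get $|P|=|Q|$, and (a) follows.

(b) Put $r:=|P|=|Q|$ and $\alpha:=r+\theta-1$. By equality in \eqref{eq:low}, the degrees in $L_P$ are exactly $1,\dots,\theta-1$, and the same holds for the analogous set $L_Q$. The sets $L_P\cup Q\subseteq N(P)$ and $L_Q\cup P\subseteq N(Q)$ are disjoint and have $\alpha$ vertices each, so $\alpha\le n$.

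The degrees in $P$ are distinct and at most $|N(P)|$, and similarly for $Q$. Hence
\[
\sigma(R)\le r\bigl(|N(P)|+|N(Q)|\bigr)-r(r-1)\le r(2n-r+1).
\]
The $2n-2\alpha$ vertices outside $R\cup L_P\cup L_Q$ have degree at most $\theta-1$. Consequently,
\begin{align*}
n^2+n\le\sigma(V)&\le r(2n-r+1)+\theta(\theta-1)+(2n-2\alpha)(\theta-1)\\
&=\alpha(2n+1-\alpha)=n^2+n-(n-\alpha)(n-\alpha+1).
\end{align*}
This forces $\alpha=n$. So $N(P)=L_P\cup Q$ and $N(Q)=L_Q\cup P$ partition $V$ into two sets of size $n$. Each of $P$ and $Q$ now has $r=n-\theta+1$ distinct degrees in $[\theta,n]$, so these degrees are exactly $\theta,\dots,n$. This proves (b).
\end{proof}

\subsection{Estimate of the degree sequence}

Let $\tau$ be the largest integer such that at least $k$ vertices have degree at least $\tau$. Then fewer than $k$ vertices have degree greater than $\tau$. Also $\tau\ge1$, because $G$ has more than $n\ge k$ non-isolated vertices.

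\begin{lem}\label{lem:tau}
We have $\tau=n+O(\eta)$, and there are disjoint rainbow sets $X$ and $Y$, each of size $n+O(\eta)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exact}(a), with $\theta=\tau$ and $Q=\emptyset$, the vertices of degree at least $\tau$ do not form a linked set. Hence two of them, say $u$ and $v$, have fewer than $k$ common neighbors. Let $E$ consist of these common neighbors and all vertices of degree greater than $\tau$. Then $|E|<2k$, so $\sigma(E)\le4kn$.

Lemma~\ref{lem:rainbow}, applied to the pairs $(u,u)$ and $(v,v)$, gives a set $Z$ with $\sigma(Z)\le60\ell n\le12kn$ such that
\[
X:=N(u)\setminus(Z\cup E)\qquad\text{and}\qquad Y:=N(v)\setminus(Z\cup E)
\]
are rainbow. These sets are disjoint, and their degrees are at most $\tau$. Thus
\[
\sigma(X)\le\tau|X|-\binom{|X|}{2}=\frac{\tau^2-(\tau-|X|)^2+|X|}{2},
\]
and the same bound holds for $Y$. At most $2n-2\tau+k$ vertices lie outside $N(u)\cup N(v)\cup E$. Each has degree at most $\tau$, so their degrees sum to at most $2n\tau-2\tau^2+2kn$. Adding these estimates and using $|X|+|Y|\le2n$, we obtain
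\[
n^2+n\le\sigma(V)\le 2n\tau-\tau^2-\frac{(\tau-|X|)^2+(\tau-|Y|)^2}{2}+n+18kn.
\]
Equivalently,
\[
(n-\tau)^2+\frac{(\tau-|X|)^2+(\tau-|Y|)^2}{2}\le18\eta^2,
\]
which proves the lemma.
\end{proof}

\begin{lem}\label{lem:union}
If $u$ and $v$, possibly equal, have a common neighbor, then $|N(u)\cup N(v)|\le n+O(\eta)$.
\end{lem}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:rainbow}. The rainbow set $(N(u)\cup N(v))\setminus Z$ has at most $\tau+k=n+O(\eta)$ vertices, so it suffices to show that $|Z|=O(\eta)$. Since $\sigma(Z)\le30\ell n\le6\eta^2$, at most $6\eta$ vertices of $Z$ have degree greater than $\eta$. On the other hand, Lemma~\ref{lem:tau} shows that two rainbow sets cover all but $O(\eta)$ vertices of $G$. So only $O(\eta)$ vertices of $G$ have degree at most $\eta$.
\end{proof}

\subsection{The structure of \texorpdfstring{$G$}{G}}

Now set $\theta:=\lceil3n/4\rceil$ and $R:=\{x\in V:d(x)\ge\theta\}$.

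\begin{lem}\label{lem:classes}
There are linked sets $P$ and $Q$ with $R=P\cup Q$ and $N(P)\cap N(Q)=\emptyset$.
\end{lem}

\begin{proof}
For $x,y\in R$, write $x\sim y$ if $N(x)\cap N(y)\ne\emptyset$. This relation is reflexive and symmetric. If $x\sim y$, then Lemma~\ref{lem:union} gives
\[
|N(y)\setminus N(x)|=|N(x)\cup N(y)|-d(x)\le n/4+O(\eta).
\]
Hence $x\sim y$ and $y\sim z$ imply
\[
|N(x)\cap N(z)|\ge d(y)-|N(y)\setminus N(x)|-|N(y)\setminus N(z)|\ge n/4-O(\eta)\ge k.
\]
So $\sim$ is an equivalence relation, and every class with at least $k$ vertices is linked. Vertices in different classes have disjoint neighborhoods, and $3\theta>2n$, so there are at most two classes.

By Lemma~\ref{lem:linked}(b), a linked class is rainbow, and hence has at most $\tau-\theta+1+k$ vertices. Thus every class, linked or not, has at most $n/4+O(\eta)$ vertices. However, each of the rainbow sets $X$ and $Y$ in Lemma~\ref{lem:tau} has at most $\theta$ vertices outside $R$, so $|R|\ge n/2-O(\eta)$. It follows that there are exactly two classes, and that each has at least $n/4-O(\eta)\ge k$ vertices.
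\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P$ and $Q$ from Lemma~\ref{lem:classes}. By Lemma~\ref{lem:exact}, we may write
\[
A:=N(P)=\{a_1,\dots,a_n\}\qquad\text{and}\qquad B:=N(Q)=\{b_1,\dots,b_n\},
\]
where $d(a_i)=d(b_i)=i$ for all $i$. These sets partition $V$, and $A\cap R=Q$ and $B\cap R=P$. In particular, $b_n\in P$ and $a_n\in Q$, so $N(b_n)=A$ and $N(a_n)=B$.

We claim that $A$ is independent. Suppose that $a_ia_j$ is an edge. Then $i,j<n$, because $N(a_n)=B$. If $\ell=2$, then $a_ia_jb_na_nb_i$ is a forbidden path. If $\ell\ge3$, choose $p\in P\setminus\{b_i,b_n\}$. By Lemma~\ref{lem:linked}(a), there is a path $b_n\cdots p$ of length $2\ell-4$ that avoids $\{a_i,a_j,a_n,b_i\}$. Since $p\in B=N(a_n)$, it extends to the forbidden path $a_ia_jb_n\cdots pa_nb_i$. This proves the claim, and $B$ is independent by symmetry.

It remains to observe that a bipartite graph with parts $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$ in which $d(a_i)=d(b_i)=i$ for all $i$ is determined by these degrees. Indeed, $b_n$ is adjacent to every $a_i$, so it is the only neighbor of $a_1$. Deleting $a_1$ and $b_n$ leaves a bipartite graph with degrees $1,\dots,n-1$ on each side, and induction on $n$ applies. As $H_n$ is such a graph, we conclude that $G\cong H_n$.
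\end{proof}

\end{document}
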